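\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

\title[Uniform values of multilinear commutators]{Uniform values of multilinear commutators in finite and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a multilinear commutator word. A value $w(g_1,\dots,g_k)$ in a profinite group $G$ is called uniform if the orders of $g_1,\dots,g_k$ have the same prime divisors. We prove that every $w$-value is a product of boundedly many uniform $w$-values, with a bound independent of $G$. This rests on a covering theorem: every $d$-generator finite group has a nilpotent subgroup $K$ such that each element of the group is a product of $d$-boundedly many conjugates of elements of $K$. It follows that $w(G)$ is finite precisely when there are fewer than $2^{\aleph_0}$ uniform $w$-values. For the derived words this solves a problem of Detomi, Morigi and Shumyatsky. We also prove that if every uniform $w$-value has finite or open centralizer, then either $G$ is virtually abelian or the whole of $w(G)$ has open centralizer.
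\end{abstract}
\maketitle

\section{Introduction}

The elements of a subset of a profinite group $G$ have \emph{restricted centralizers} if the centralizer of each of them is finite or open. By a theorem of Shalev \cite{shalev}, if this holds for all elements, then $G$ is virtually abelian, that is, $G$ has an open abelian subgroup. The condition has since been studied for $\pi$-elements \cite{AS1}, for powers \cite{AS2} and for values of multilinear commutator words \cite{DMS20}. In the last case the conclusion is that the verbal subgroup $w(G)$ is virtually abelian. Multilinear commutator words are also \emph{strongly concise}: if such a word $w$ takes fewer than $2^{\aleph_0}$ values in a profinite group $G$, then $w(G)$ is finite \cite{DKS}. The main examples of these words are the lower central words and the derived words, given by $\gamma_1=\delta_0=x_1$ and
$$\gamma_{n+1}=[\gamma_n,x_{n+1}],\qquad
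\delta_{n+1}=[\delta_n(x_1,\dots,x_{2^n}),\delta_n(x_{2^n+1},\dots,x_{2^{n+1}})].$$

Write $\pi(g)$ for the set of primes dividing the order of an element $g$ of a profinite group, and use the same notation for subgroups. We call an element a \emph{uniform $w$-value} if it can be written as $w(g_1,\dots,g_k)$ with $\pi(g_1)=\dots=\pi(g_k)$.

Detomi, Morigi and Shumyatsky \cite{DMS23} showed that for $w=\gamma_k$ it is enough to impose the above conditions on the uniform values. If these have restricted centralizers, then $G$ is virtually nilpotent and $\gamma_k(G)$ is virtually abelian. If there are fewer than $2^{\aleph_0}$ of them, then $\gamma_k(G)$ is finite. The case $k=2$ of the second statement is in \cite{DMS21}, and there are parallel results for coprime commutators \cite{DMS21,HPS}. It was left as an open problem in \cite{DMS23} whether finiteness of a term of the derived series has a similar characterisation.

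The proofs in \cite{DMS23} proceed by reduction to pronilpotent groups, in which all values are uniform. There is no such reduction for $\delta_n$, since every soluble group of derived length $n$ satisfies the hypotheses. Our main result compares uniform and ordinary values with no assumption on the group.

\begin{theorem}\label{width}
For every $k$ there is a number $c(k)$ with the following property. If $w$ is a multilinear commutator word in $k$ variables and $G$ is a finite or profinite group, then every $w$-value in $G$ is a product of at most $c(k)$ uniform $w$-values.
\end{theorem}

This was known when $w=\gamma_k$ and $G$ is metapronilpotent \cite[Lemma 5.4]{DMS23}. We derive it from a statement in which words play no part.

\begin{theorem}\label{cover}
There is a polynomial $f$ such that every $d$-generator profinite group $G$ has a pronilpotent subgroup $K$ for which each element of $G$ is a product of $f(d)$ conjugates of elements of $K$. Moreover, each element of $G$ is a product of at most $3f(d)$ elements $x$ with $\pi(x)=\pi(K)$.
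\end{theorem}

Factorizations of finite groups into conjugates of a nilpotent subgroup were studied in \cite{GLMS}, with bounds that grow with the group. In Theorem \ref{cover} the conjugates may depend on the element, and the bound depends on $d$ alone. The dependence on $d$ cannot be removed (Example \ref{exd}). The proof uses two deep theorems of Nikolov and Segal \cite{NS} and relies on the classification of finite simple groups.

Theorem \ref{width} solves the problem from \cite{DMS23}, and does so for all multilinear commutator words at once.

\begin{theorem}\label{strong}
Let $w$ be a multilinear commutator word and $G$ a profinite group. Then $w(G)$ is finite if and only if $G$ has fewer than $2^{\aleph_0}$ uniform $w$-values. In particular, the $n$-th derived subgroup of $G$ is finite if and only if $G$ has fewer than $2^{\aleph_0}$ uniform $\delta_n$-values.
\end{theorem}

Having a restricted centralizer is not preserved under products, so Theorem \ref{width} does not by itself transfer the result of \cite{DMS20} to uniform values. A further argument gives a sharper conclusion.

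\begin{theorem}\label{restricted}
Let $w$ be a multilinear commutator word and $G$ a profinite group in which the uniform $w$-values have restricted centralizers. Then either $G$ is virtually abelian or $C_G(w(G))$ is open in $G$.
\end{theorem}

The second alternative clearly implies the hypothesis. Thus the theorem is a characterisation for groups that are not virtually abelian. In both alternatives $w(G)$ is virtually abelian, so the theorem strengthens the conclusion of \cite{DMS20} while weakening its hypothesis. It also implies the results of \cite{DMS23} on restricted centralizers.

All our results on words concern multilinear commutators. Theorems \ref{width} and \ref{strong} fail for general words (Example \ref{exword}), and we do not settle the problem of whether every word is concise in residually finite groups.

\section{Preliminaries}

In a profinite group, subgroups are closed and generation is topological, unless the word ``abstract'' is used. A subset is \emph{normal} if it is invariant under conjugation. For a set of primes $\pi$ we consider the normal subset
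$$X_\pi=\{x\in G\mid \pi(x)=\pi\}.$$
An \emph{FC-element} is an element with finitely many conjugates. These elements form an abstract subgroup. We put $[x,y]=x^{-1}x^y$, and $[x,{}_ky]$ stands for the left-normed commutator $[x,y,\dots,y]$ with $k$ copies of $y$. The Fitting subgroup $F(G)$ is the largest pronilpotent normal subgroup of $G$.

A single variable is a multilinear commutator word, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutator words in disjoint sets of variables. The words that appear in this recursive construction of $w$ are the \emph{subwords} of $w$. Unless stated otherwise, $w=w(x_1,\dots,x_k)$ is a multilinear commutator word. An induction on $k$ shows that $G^{(k-1)}\le w(G)$. Hence $G$ is soluble whenever $w(G)$ is abelian.

For normal subgroups $B_1,\dots,B_k$ of a group $G$, let $w(B_1,\dots,B_k)$ be the abstract subgroup generated by the values $w(b_1,\dots,b_k)$ with $b_j\in B_j$. It is normal in $G$. If $w=[u,v]$ and $U,V$ are the corresponding subgroups for $u$ and $v$, then $w(B_1,\dots,B_k)$ is the abstract commutator subgroup $[U,V]$.

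The following rules are familiar from \cite{DMS19,DMS20}. We include a proof for convenience.

\begin{lemma}\label{expand}
Let $g_1,\dots,g_k,h$ be elements of a group $G$, and let $1\le i\le k$.
\begin{enumerate}
\item[(a)] There are $y_1,\dots,y_k$ in the normal closure of $h$ such that
$$w(g_1,\dots,g_ih,\dots,g_k)=w(g_1^{y_1},\dots,g_k^{y_k})\,w(g_1,\dots,h,\dots,g_k).$$
\item[(b)] Let $Y_1,\dots,Y_k$ be normal subsets, and suppose that each $g_j$ is a product of $m_j\ge1$ elements of $Y_j$. Then $w(g_1,\dots,g_k)$ is a product of $m_1\cdots m_k$ values $w(z_1,\dots,z_k)$ with $z_j\in Y_j$.
\item[(c)] Let $B_1,\dots,B_k$ be normal subgroups with $h\in B_i$ and $g_j\in B_j$ for $j\ne i$. Then
$$w(g_1,\dots,g_ih,\dots,g_k)\equiv w(g_1,\dots,g_k)\pmod{w(B_1,\dots,B_k)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are clear for $k=1$. Let $w=[u,v]$ and use induction on $k$.

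(a) The value of whichever of $u,v$ involves $x_i$ is a product $bc$ as in the statement, and $c$ lies in the normal closure of $h$. Let $t$ be the value of the other word. The claim follows from the identities
$$[bc,t]=[b,t]^c[c,t],\qquad [t,bc]=[t,b]^{c[c,t]}[t,c].$$

(b) This follows from (a) by induction on $m_1+\dots+m_k$.

(c) Since $[v,u]=[u,v]^{-1}$, we may assume that $x_i$ occurs in $u$. Let $U,V$ be as above, and let $s,t$ be the values of $u,v$ at $(g_1,\dots,g_k)$. By induction, replacing $g_i$ by $g_ih$ changes $s$ to $sc$ with $c\in U$. Both $t$ and $[s,t]$ lie in $V$. Therefore $[sc,t]=[s,t]^c[c,t]\equiv[s,t]$ modulo $[U,V]$.
\end{proof}

\begin{lemma}\cite[Lemma 2.1]{DMS23}\label{centre}
An infinite nilpotent profinite group has infinite centre.
\end{lemma}

The next lemma is \cite[Lemma 2.5]{DMS23}. Its finite case is \cite[Lemma 4.6]{KS21}.

\begin{lemma}\label{coprime}
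Let $E$ be a pronilpotent normal subgroup of a profinite group $G$, and let $y\in G$ satisfy $\pi(y)\cap\pi(E)=\emptyset$. Then for every $e\in E$ there is $b\in E$ with $[e,y]=[b,y,y]$.
\end{lemma}

\begin{lemma}\label{three}
Every element of a pronilpotent group $K$ is a product of two or three elements $x\in K$ with $\pi(x)=\pi(K)$.
\end{lemma}

\begin{proof}
In a group with more than two elements, every element is a product of exactly two nontrivial elements, and hence also of exactly three. In a group of order $2$, the identity is a product of two nontrivial elements and the involution is a product of three.

The group $K$ is the Cartesian product of its nontrivial Sylow subgroups, and at most one of them has order $2$. So all components of a given element can be written as products of the same number of nontrivial elements, this number being two or three.
\end{proof}

\section{On products of conjugates of a nilpotent subgroup}

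For a finite group $G$, let $G_0$ be the intersection of all normal subgroups $T$ such that $G/T$ is almost simple. In particular $G_0=G$ when $G$ is soluble. The following statements are contained in Theorems 1.1 and 1.2 of Nikolov and Segal \cite{NS}.

\begin{theorem}\label{NS}
Let $G$ be a $d$-generator finite group and let $y_1,\dots,y_r\in G$.
\begin{enumerate}
\item[(a)] Suppose that $H\le G_0$ is normal in $G$ and that
$$G=H\langle y_1,\dots,y_r\rangle=G'\langle y_1,\dots,y_r\rangle.$$
Then $G$ is generated by a set of conjugates of $y_1,\dots,y_r$ whose size is bounded by a polynomial in $r$ and $d$.
\item[(b)] Suppose that $G=\langle y_1,\dots,y_r\rangle$. Then every element of $G'$ is a product of commutators $[g,y_i^{\pm1}]$, with $g\in G$, whose number is bounded by a polynomial in $r$.
\end{enumerate}
\end{theorem}

We also use Malcolm's theorem \cite{malcolm} that every element of a nonabelian finite simple group is a product of at most four involutions. In this section ``boundedly many'' means that the number is bounded by a polynomial in $d$.

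\begin{lemma}\label{soluble}
Every $d$-generator finite group $G$ has a $5d$-generator soluble subgroup $S$ such that $G$ is generated by boundedly many conjugates of $S$.
\end{lemma}

\begin{proof}
Let $L$ be the last term of the derived series of $G$, and put $H=L\cap G_0$. By the Schreier conjecture, the image of $L$ in an almost simple quotient of $G$ is the socle of that quotient. So $L/H$ is a subdirect product of nonabelian simple groups. It is therefore a direct product of such groups, possibly trivial.

Let $P$ be a Sylow $2$-subgroup of $L$. The Frattini argument gives $G=N_G(P)L$. The group $N_L(P)/P$ has odd order, and $N_G(P)/N_L(P)\cong G/L$ is soluble. By the Feit--Thompson theorem, $N_G(P)$ is soluble.

Let $g_1,\dots,g_d$ generate $G$, and write $g_i=s_il_i$ with $s_i\in N_G(P)$ and $l_i\in L$. By Malcolm's theorem, applied in each simple factor, $l_iH$ is a product of four elements of $L/H$ of order at most $2$. Each of these is conjugate to an element of $PH/H$. Hence there are $t_{ij}\in P$ and $c_{ij}\in L$ such that
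$$g_i\equiv s_i\,t_{i1}^{c_{i1}}\,t_{i2}^{c_{i2}}\,t_{i3}^{c_{i3}}\,t_{i4}^{c_{i4}}\pmod H .$$

Let $S$ be generated by the $5d$ elements $s_i$ and $t_{ij}$. It lies in $N_G(P)$, so it is soluble. The $5d$ elements $s_i$ and $t_{ij}^{c_{ij}}$ generate $G$ modulo $H$, and $H\le G_0\cap G'$. By Theorem \ref{NS}(a), boundedly many conjugates of these elements generate $G$. Each of them lies in a conjugate of $S$.
\end{proof}

\begin{lemma}\label{generate}
Every $d$-generator finite group $G$ has a nilpotent subgroup $K$ such that $G$ is generated by boundedly many conjugates of elements of $K$.
\end{lemma}

\begin{proof}
Take $S$ as in Lemma \ref{soluble}, and let $K\le S$ be minimal subject to $S=KS'$. Minimality gives $K\cap S'\le\Phi(K)$. Thus $K/\Phi(K)$ is abelian, and $K$ is nilpotent.

Choose $5d$ elements of $K$ that generate $S$ modulo $S'$. As $S$ is soluble, Theorem \ref{NS}(a) applies to $S$ with $H=S'$. So $S$ is generated by boundedly many conjugates of elements of $K$. By the choice of $S$, the same is true of $G$.
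\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Suppose first that $G$ is finite. Let $K$ and the generators $y_1,\dots,y_r$ be given by Lemma \ref{generate}. Then $G=KG'$. Each commutator $[g,y_i^{\pm1}]=(y_i^{\mp1})^gy_i^{\pm1}$ is a product of two conjugates of elements of $K$. By Theorem \ref{NS}(b), there is a polynomial $f$ such that every element of $G$ is a product of $f(d)$ conjugates of elements of $K$.

Now let $G$ be profinite. For an open normal subgroup $N$, let $\mathcal K_N$ be the set of nilpotent subgroups of $G/N$ that have this property in $G/N$. The sets $\mathcal K_N$ are finite and nonempty, and they form an inverse system under taking images. So there is a pronilpotent subgroup $K\le G$ with $KN/N\in\mathcal K_N$ for every $N$.

The union of the conjugates of $K$ is a continuous image of $K\times G$. Hence the set of products of $f(d)$ of its elements is compact. This set maps onto every $G/N$, so it equals $G$. The last assertion of the theorem follows from Lemma \ref{three}.
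\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $g_1,\dots,g_k\in G$, and apply Theorem \ref{cover} to the $k$-generator subgroup $\langle g_1,\dots,g_k\rangle$. We obtain one set of primes $\pi$ such that every $g_j$ is a nonempty product of at most $3f(k)$ elements of $X_\pi$. By Lemma \ref{expand}(b), $w(g_1,\dots,g_k)$ is a product of at most $c(k)=(3f(k))^k$ values with all entries in $X_\pi$.
\end{proof}

\begin{example}\label{exd}
Any function $f$ as in Theorem \ref{cover} satisfies $f(d)\ge d$. To see this, let $d\ge2$ and let $Q$ be elementary abelian of order $2^{d-1}$. Assign distinct odd primes $q_\chi$ to the nontrivial characters $\chi\colon Q\to\{\pm1\}$. Let $Q$ act through $\chi$ on a cyclic group of order $q_\chi$, and let $V$ be the direct product of these groups. Since $V$ is cyclic, $G=V\rtimes Q$ is a $d$-generator group.

A nilpotent subgroup whose conjugates generate $G$ maps onto $Q$. As $C_V(Q)=1$, it is conjugate to $Q$. Suppose that a generator of $V$ is a product of conjugates of $t_1,\dots,t_m\in Q$, and put $T=\langle t_1,\dots,t_m\rangle$. This product lies in the normal subgroup $[V,T]T$. So $[V,T]=V$, which forces $T=Q$. Since also $t_1\cdots t_m=1$, we get $m\ge d$.
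\end{example}

\section{On groups in which word values are FC-elements}

In this section we find open subgroups that centralize many $w$-values simultaneously. The first lemma combines a Baire argument with the choice of a largest conjugacy class, a standard device for groups with bounded classes.

\begin{lemma}\label{baire}
Let $G$ be a profinite group, $Y$ a nonempty compact Hausdorff space, and $\phi\colon Y\to G$ a continuous map whose values are FC-elements. Then there are a nonempty open set $U\subseteq Y$ and an open normal subgroup $N$ of $G$ such that $\phi(U)\subseteq C_G(N)$.
\end{lemma}

\begin{proof}
For each $m$, the elements of $G$ with at most $m$ conjugates form a closed set. By the Baire category theorem, the numbers $|\phi(y)^G|$ are bounded on some nonempty open set $U_0$. Choose $g\in\phi(U_0)$ with $m=|g^G|$ as large as possible. Choose $N$ so that the $m$ conjugates of $g$ are distinct modulo $N$, and put $U=U_0\cap\phi^{-1}(gN)$.

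An element $h\in\phi(U)$ has at most $m$ conjugates in $G$, while its image has exactly $m$ conjugates in $G/N$. So distinct conjugates of $h$ are distinct modulo $N$. For $n\in N$ we have $h^n\equiv h$ modulo $N$, and therefore $h^n=h$.
\end{proof}

The induction over sets of variables in the next proof follows the pattern of \cite{DKS,DMS20}.

\begin{proposition}\label{FC}
Let $A_1,\dots,A_k$ be normal subgroups of a profinite group $G$. Suppose that $w(g_1,\dots,g_k)$ is an FC-element whenever $g_j\in A_j$ for all $j$. Then $w(A_1,\dots,A_k)$ has open centralizer in $G$.
\end{proposition}

\begin{proof}
We show that for every $I\subseteq\{1,\dots,k\}$ there is an open normal subgroup $N$ with the following property.
\begin{enumerate}
\item[$(*_I)$] If $g_i\in A_i$ for $i\in I$ and $g_j\in A_j\cap N$ for $j\notin I$, then $w(g_1,\dots,g_k)\in C_G(N)$.
\end{enumerate}
The proposition is the case $I=\{1,\dots,k\}$. Note that $(*_I)$ persists when $N$ is made smaller. We argue by induction on $|I|$. Choose an open normal subgroup $M$ that satisfies $(*_J)$ for all proper subsets $J$ of $I$, taking $M=G$ if $I$ is empty.

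Consider the values $w(g_1,\dots,g_k)$ with $g_i\in A_i$ for $i\in I$ and $g_j\in A_j\cap M$ for $j\notin I$. Let $i\in I$. By Lemma \ref{expand}(c) and $(*_{I\setminus\{i\}})$, multiplying $g_i$ by an element of $A_i\cap M$ does not change such a value modulo $C_G(M)$.

For each $i\in I$, fix a coset $S_i=c_i(A_i\cap M)$ in $A_i$. Put $g_i=c_i$ for $i\in I$, and apply Lemma \ref{baire} to $w$ as a function on $\prod_{j\notin I}(A_j\cap M)$. We obtain an open normal subgroup $N\le M$ and cosets $S_j=b_j(A_j\cap N)\subseteq A_j\cap M$, for $j\notin I$, on whose product this function takes values in $C_G(N)$. Since $C_G(M)\le C_G(N)$, the previous paragraph gives
\begin{equation}\label{box}
w(g_1,\dots,g_k)\in C_G(N)\quad\text{for all }(g_1,\dots,g_k)\in S_1\times\dots\times S_k .
\end{equation}

Each $S_l$ is invariant under conjugation by $N$, because $[A_l,N]\le A_l\cap N$. Let $j\notin I$ and $h\in A_j\cap N$. By Lemma \ref{expand}(a), for a tuple as in \eqref{box} there are $y_1,\dots,y_k\in N$ such that
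$$w(g_1,\dots,h,\dots,g_k)=w(g_1^{y_1},\dots,g_k^{y_k})^{-1}\,w(g_1,\dots,g_jh,\dots,g_k)\in C_G(N).$$
Thus \eqref{box} remains true when $S_j$ is replaced by $A_j\cap N$, which is again invariant under conjugation. We make this replacement for every $j\notin I$ in turn.

There are only finitely many choices for the cosets $S_i$ with $i\in I$. The intersection of the corresponding subgroups $N$ satisfies $(*_I)$.
\end{proof}

\begin{corollary}\label{allFC}
If every uniform $w$-value in a profinite group $G$ is an FC-element, then $C_G(w(G))$ is open. In particular, $G$ is virtually soluble.
\end{corollary}

\begin{proof}
By Theorem \ref{width}, all $w$-values are FC-elements. So $T=C_G(w(G))$ is open by Proposition \ref{FC}. Since $w(T)$ is central in $T$, the group $T$ is soluble.
\end{proof}

We also need a version of this corollary in which only the uniform values inside a given normal subgroup are known to be FC-elements. For this we need factorizations that stay inside that subgroup.

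\begin{lemma}\label{two}
Let $E$ be a pronilpotent normal subgroup of a profinite group $G$. Let $e\in E$, $y\in G$ and $\pi=\pi(y)$. Then $[e,y]=[z_1,y][z_2,y]$, where $z_1,z_2\in X_\pi$ and both factors lie in $E$.
\end{lemma}

\begin{proof}
For a set of primes $\rho$, let $E_\rho$ be the Hall $\rho$-subgroup of $E$. It is normal in $G$. Write $e=e_1e_2$ with $e_1\in E_\pi$ and $e_2\in E_{\pi'}$. Then $[e,y]=[e_1,y][e_2,y]$. By Lemma \ref{coprime}, there is $b\in E_{\pi'}$ with
$$[e_2,y]=[b,y,y]=[(y^{-1})^{by},y].$$
We take $z_2=(y^{-1})^{by}$.

For every $z\in\langle y\rangle$ we have $[e_1,y]=[ze_1,y]$, and $ze_1$ lies in the pro-$\pi$ group $\langle y\rangle E_\pi$. It remains to choose $z$ so that every prime in $\pi$ belongs to $\pi(ze_1)$. Let $y_p$ be the $p$-part of $y$, and put $\sigma=\{p\in\pi\mid y_p\in E\}$. Let $y'$ be the $(\pi\setminus\sigma)$-part of $y$. We look for $z$ of the form
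$$z=y'\prod_{p\in\sigma}y_p^{\epsilon_p},\qquad \epsilon_p\in\{0,1\}.$$
For any such $z$, the elements $ze_1$ and $y$ have the same image in $G/E$. Hence $\pi\setminus\sigma\subseteq\pi(ze_1)$.

Let $p\in\sigma$, and let $j$ be the largest integer with $y_p\in\gamma_j(E_p)$. Modulo $E_{p'}\gamma_{j+1}(E_p)$, the element $y_p$ is a nontrivial $p$-element commuting with $y'e_1$, and $ze_1\equiv y_p^{\epsilon_p}y'e_1$. So for at least one value of $\epsilon_p$ the image of $ze_1$ has nontrivial $p$-part, whatever the other exponents are. We choose each $\epsilon_p$ in this way and put $z_1=ze_1$.
\end{proof}

\begin{proposition}\label{relative}
Let $E$ be a pronilpotent normal subgroup of a profinite group $G$. Suppose that every uniform $w$-value of $G$ that lies in $E$ is an FC-element. Then there is an open normal subgroup of $G$ that centralizes $[e,{}_ka]$ for every $e\in E$ and every $w$-value $a$.
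\end{proposition}

\begin{proof}
We first find an index $i$ such that every $w$-value with $i$-th entry in $E$ is an FC-element. For $k=1$ this is the hypothesis. For $k\ge2$, the word $w$ has a subword $[x_i,x_j]$. Let $w'$ be the multilinear commutator word obtained from $w$ by replacing this subword with a new variable $x$.

Let $g_1,\dots,g_k\in G$ with $g_i\in E$. Apply Theorem \ref{cover} to $\langle g_1,\dots,g_k\rangle$ and then use Lemma \ref{expand}(b). For some $\pi$, the element $w(g_1,\dots,g_k)$ is a finite product of values whose $i$-th entry is in $E$ and whose other entries are in $X_\pi$. So we may assume that $g_l\in X_\pi$ for $l\ne i$.

By Lemma \ref{two}, $[g_i,g_j]$ is a product of two elements of the normal subset
$$Y=E\cap\{[s,t]\mid s,t\in X_\pi\}.$$
By Lemma \ref{expand}(b) for $w'$, the element $w(g_1,\dots,g_k)$ is a product of two $w'$-values in which $x$ takes a value in $Y$ and the other entries are in $X_\pi$. These are uniform $w$-values lying in $E$. Hence $w(g_1,\dots,g_k)$ is an FC-element.

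By Proposition \ref{FC}, the normal abstract subgroup $R=w(G,\dots,E,\dots,G)$, with $E$ in position $i$, has open centralizer. Let $v_1,\dots,v_s$ be the subwords with which $x_i$ is successively commuted in the construction of $w$, so that $s\le k-1$. Let $V_l$ be the abstract subgroup generated by the $v_l$-values. Then $R=[E,V_1,\dots,V_s]$ as abstract subgroups. Every $w$-value $a$ lies in each $V_l$, and so $[e,{}_ka]\in R$ for all $e\in E$.
\end{proof}

\section{On groups containing an element with finite centralizer}

We use two facts about a finite group with a fixed-point-free automorphism. Such a group is soluble \cite{rowley}, and its Fitting height is bounded in terms of the order of the automorphism \cite{dade}. They play a similar role in \cite{DMS23}. We also need the following known consequence of the bounds on lengths of finite groups.

\begin{lemma}\label{series}
Let $G$ be a profinite group with a soluble Sylow $p$-subgroup. Then $G$ has a finite characteristic series in which every factor is a pro-$p$ group, a pro-$p'$ group, or a Cartesian product of nonabelian finite simple groups.
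\end{lemma}

\begin{proof}
The derived length of a Sylow $p$-subgroup bounds the non-$p$-soluble length of a finite group \cite[Theorem 1.4]{KS15}. It also bounds the $p$-length of a finite $p$-soluble group \cite{bry,HH}. So the finite quotients of $G$ have series of the required kind and of bounded length. The statement for $G$ follows by the inverse limit argument of \cite[Lemma 2]{wilson}.
\end{proof}

\begin{lemma}\label{abelian}
Let $G$ be an infinite profinite group all of whose Sylow subgroups are soluble. If some element $a\in G$ has finite centralizer, then $G$ has an infinite abelian normal subgroup.
\end{lemma}

\begin{proof}
The element $a$ has finite order. Choose an open normal subgroup $N$ with $C_N(a)=1$. We claim that $F(M)\ne1$ for every nontrivial normal subgroup $M$ of $G$ contained in $N$.

Suppose that $F(M)=1$. Let $p\in\pi(a)$, and let $M_1$ be the first nontrivial term of a series of $M$ as in Lemma \ref{series}. Then $M_1$ is not a pro-$p$ group. Nor is it a Cartesian product of nonabelian simple groups. Indeed, in that case $a$ would act fixed-point-freely on the finite insoluble group generated by an $\langle a\rangle$-orbit of simple factors. So $M_1$ is a pro-$p'$ group. It is normal in $G$ and $F(M_1)=1$, so we may replace $M$ by $M_1$.

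After doing this for each of the finitely many primes in $\pi(a)$, we have $\pi(M)\cap\pi(a)=\emptyset$. By coprime action, $a$ acts fixed-point-freely on the image of $M$ in every finite quotient of $G$. These images are therefore soluble of bounded Fitting height. Hence $M$ has a finite characteristic series with pronilpotent factors. This contradicts $F(M)=1$ and proves the claim.

A nontrivial Sylow subgroup of $F(M)$ is soluble and normal in $G$. The last nontrivial term of its derived series is abelian. Thus every open normal subgroup of $G$ contains a nontrivial abelian normal subgroup of $G$. If one of these is infinite, we are done. Otherwise, choose nontrivial finite abelian normal subgroups $A_1,A_2,\dots$ so that $A_{n+1}$ lies in an open normal subgroup meeting $A_1\cdots A_n$ trivially. They commute with each other and generate an infinite abelian normal subgroup.
\end{proof}

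The last lemma of this section concerns abstract groups.

\begin{lemma}\label{unipotent}
Let $E$ and $C$ be normal subgroups of a group $G$, with $E$ nilpotent. Let $a\in G$ be an element of finite order with $C_E(a)=1$. Suppose that $C$ centralizes $[e,{}_ka]$ for every $e\in E$. Then $E\cap C$ is abelian and $[E,C,C,C]=1$.
\end{lemma}

\begin{proof}
Put $D=E\cap C$. For $e\in D$ we have $[e,{}_ka]\in Z(D)$. So $(a-1)^k$ annihilates the abelian group $V=D/D'Z(D)$. Suppose that $D$ has nilpotency class $c\ge2$. Commutation induces an $a$-equivariant epimorphism $V^{\otimes c}\to\gamma_c(D)$. Since $a$ acts unipotently on $V^{\otimes c}$, it acts unipotently on $\gamma_c(D)\ne1$ and has a nontrivial fixed point there. This is a contradiction, so $D$ is abelian.

Write $D$ additively, and let $n$ be the order of $a$. The endomorphism $a-1$ of $D$ is injective, so $1+a+\dots+a^{n-1}$ annihilates $D$. This gives $nD\le D(a-1)$, and hence $n^kD\le D(a-1)^k$. It follows that $C$ centralizes $n^kD$. Therefore the subgroup $T=[D,C]$ has exponent dividing $n^k$.

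Each element of $T$ now lies in a finite $a$-invariant subgroup of $T$, on which $a-1$ is bijective. So $T=T(a-1)^k$, and $C$ centralizes $T$. Since $[E,C]\le D$, we conclude that $[E,C,C,C]=1$.
\end{proof}

\section{Proof of Theorem \ref{restricted}}

To control the Sylow subgroups we use the following result, which is needed only for pro-$p$ groups.

\begin{lemma}\cite[Corollary 1.2]{DMS20}\label{sylow}
If all $w$-values in a profinite group $P$ have restricted centralizers, then $P$ has an open subgroup $T$ such that $w(T)$ is abelian.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{restricted}]
If all uniform $w$-values are FC-elements, then Corollary \ref{allFC} applies. So assume that $G$ is infinite and that some uniform $w$-value $a$ has finite centralizer. In particular, $a$ has finite order. We will show that $G$ is virtually abelian. Fix an open normal subgroup $N$ with $C_N(a)=1$. We begin with an observation.

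\begin{enumerate}
\item[$(\dagger)$] For every nilpotent normal subgroup $E$ of $G$, there is an open normal subgroup $C$ that centralizes $[e,{}_ka]$ for all $e\in E$.
\end{enumerate}
If $E$ is finite, take $C=C_G(E)$. If $E$ is infinite, then so is $Z(E)$, by Lemma \ref{centre}. The uniform $w$-values lying in $E$ then have infinite centralizers, so they are FC-elements, and Proposition \ref{relative} applies.

Next we show that $G$ is virtually soluble. Let $P$ be a Sylow $p$-subgroup of $G$. All entries of a nontrivial $w$-value of $P$ are nontrivial $p$-elements, so every such value is uniform. By Lemma \ref{sylow}, $P$ is virtually soluble. Being a pro-$p$ group, it is soluble. Lemma \ref{abelian} now gives an infinite abelian normal subgroup $A$ of $G$, and we may assume that $A\le N$.

The map $e\mapsto[e,{}_ka]$ is injective on $A$, so its image is infinite. By $(\dagger)$, this image is centralized by an open subgroup $H$. Every element of $H$ thus has infinite centralizer in $G$. Hence all uniform $w$-values of the group $H$ are FC-elements. By Corollary \ref{allFC}, $H$ is virtually soluble, and so is $G$.

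We can therefore choose the least $j\ge0$ for which $G$ has an open normal subgroup $M\le N$ such that $E=M^{(j)}$ is nilpotent. Take $C$ as in $(\dagger)$, with $C\le M$. By Lemma \ref{unipotent}, $E\cap C$ is abelian and $[E,C,C,C]=1$.

Suppose that $j\ge1$. The commutator subgroup of $C^{(j-1)}$ lies in $E$, so $C^{(j-1)}$ is nilpotent. This contradicts the choice of $j$. Hence $j=0$ and $E=M$. It follows that $C=E\cap C$ is an open abelian subgroup of $G$.
\end{proof}

\section{Strong conciseness of uniform values}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $\mathcal U$ be the set of uniform $w$-values in $G$. If $w(G)$ is finite, then so is $\mathcal U$. Conversely, suppose that $|\mathcal U|<2^{\aleph_0}$. Since $1\in\mathcal U$, Theorem \ref{width} shows that $w$ takes at most $|\mathcal U|^{c(k)}$ values in $G$. This cardinal is finite or equal to $|\mathcal U|$, so it is less than $2^{\aleph_0}$. As $w$ is strongly concise \cite{DKS}, the subgroup $w(G)$ is finite.
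\end{proof}

Since the bound in Theorem \ref{width} does not depend on the group, quantitative results also carry over. Let $G$ be any group. If $w$ takes at most $m$ values in $G$, then $|w(G)|$ is bounded in terms of $m$ \cite[Theorem A]{FM}. If every $w$-value has at most $m$ conjugates, then $|w(G)'|$ is bounded in terms of $m$ and $k$ \cite{DMS19}.

\begin{proposition}\label{bounded}
Let $G$ be a finite or profinite group and $m$ a positive integer.
\begin{enumerate}
\item[(a)] If $G$ has at most $m$ uniform $w$-values, then $|w(G)|$ is bounded in terms of $m$ and $k$.
\item[(b)] If every uniform $w$-value has at most $m$ conjugates in $G$, then $|w(G)'|$ is bounded in terms of $m$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{width}, in case (a) there are at most $m^{c(k)}$ values of $w$, and in case (b) each $w$-value has at most $m^{c(k)}$ conjugates. Now apply the two results just quoted.
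\end{proof}

For $w=\gamma_k$ the bound in (a) can be taken independent of $k$ \cite[Proposition 7.1]{DMS23}. Our argument does not give this refinement for general $w$.

We finish with two examples. The first shows that Theorems \ref{width} and \ref{strong} fail if one admits only values whose entries are $p$-elements for a single prime $p$.

\begin{example}
Let $O=\langle x,y\rangle$ be the nonabelian group of order $7^3$ and exponent $7$, and put $z=[x,y]$. Define commuting automorphisms $s$ and $t$, of orders $2$ and $3$, by
$$x^s=x^{-1},\quad y^s=y,\qquad x^t=x,\quad y^t=y^2 .$$
The group $H=O\rtimes\langle s,t\rangle$ has $H'=O$, so $H''\ne1$. Its $2$-elements, $3$-elements and $7$-elements lie in the metabelian normal subgroups $\langle x,z,s\rangle$, $\langle y,z,t\rangle$ and $O$, respectively. Let $G$ be an infinite Cartesian power of $H$. Then $G''$ is infinite, although for every prime $p$ the word $\delta_2$ vanishes on all quadruples of $p$-elements of $G$.
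\end{example}

The second example shows that these theorems do not extend to arbitrary words.

\begin{example}\label{exword}
Let $V$ be an infinite elementary abelian pro-$3$ group, and let $G=V\rtimes\langle t\rangle$, where $t$ is an involution inverting $V$. Every element of $G$ has order $1$, $2$ or $3$. So all uniform values of the word $u=[x_1^3,x_2^2]$ are trivial. However, $u(t,v)=v$ for every $v\in V$, and so $u(G)$ is infinite.
\end{example}

\end{document}
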